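\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[margin=1in]{geometry}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\lch}{lch}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\bk}{bk}
\DeclareMathOperator{\ad}{ad}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\Fl}{\mathcal{F}l}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\one}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
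\numberwithin{equation}{section}

\begin{document}
\setcounter{tocdepth}{1}

\title[Lattice paths and affine Springer fibers]{Lattice paths, affine Springer
fibers and the affine matrix ball construction in rectangular type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Boixeda Alvarez, Ying and Yue that, for
a nil-element $N$ of rectangular type, the relative position of two components
of the affine Springer fiber $\Fl_N$ is computed by the inverse of the affine
matrix ball construction. We index the components by periodic lattice paths, and
use the triangle inequality for lattices to show that the relative position is
attained by two explicit coordinate flags.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Robinson--Schensted correspondence describes the Kazhdan--Lusztig cells
\cite{KL79} of the symmetric group, and it also has a geometric meaning. The
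components of a Springer fiber in type $A$ are indexed by standard tableaux
\cite{Spa}, and the relative position of two components is the permutation that
corresponds to their pair of tableaux \cite{Ste,vL}.

For the affine symmetric group $\widetilde{S_n}$, the cells were determined by
Shi and Lusztig \cite{Shi86,Lus85,Shi91}, with tabloids in place of tableaux.
The affine matrix ball construction of Chmutov, Pylyavskyy and Yudovina
\cite{CPY} attaches to an affine permutation two tabloids and a weight. Its
inverse extends to a map $\Psi$ on all triples $(P,Q,\rho)$.

Affine Springer fibers were introduced in \cite{KL88}, and Lusztig \cite{Lus96}
proposed to study the relative positions of their components. Let $n=lm$ and let
$N$ be the nil-element of type $\lambda=(l^m)$ recalled in Section
\ref{sec:geom}. Boixeda Alvarez, Ying and Yue \cite[Theorem 7.5]{BYY}
constructed explicit bijections $\theta$ and $\Theta$ for which the diagrams
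\begin{equation}\label{diagram}
\begin{tikzcd}[row sep=large,column sep=large]
\Irr(\Fl_N)/\Lambda\arrow[d,"\theta"] &
\Irr(\Fl_N)\times_\Lambda\Irr(\Fl_N)\arrow[l,"pr_i"']\arrow[r,"r"]\arrow[d,"\Theta"] &
\widetilde{S_n}\\
T(\lambda) & \Omega_\lambda\arrow[l,"pr_i"']\arrow[ur,"\Psi"'] &
\end{tikzcd}
\end{equation}
commute for $i=1,2$. Here $r$ is the relative position, $\Lambda$ is the group
of translations, $T(\lambda)$ is the set of tabloids and $\Omega_\lambda$ is the
set of triples of shape $\lambda$. In particular the image of $r$ is a two-sided
cell, and fixing one of the two components gives a right or a left cell. For
other shapes, the components have since been counted by Boixeda Alvarez and
Hoang \cite{BH}, and Huang and Zhang \cite{HZ} have conjectured a related
interpretation of affine growth diagrams.

The proof in \cite{BYY} factors the elements of the two-sided cell using the
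classification of affine Knuth classes \cite{CLP}, studies the connected
components of certain Hessenberg varieties and their monodromy, and then follows
the weight through the factorization. The case $n=2$ needs its own argument.

In this paper we prove the same theorem, including the formulas for $\theta$ and
$\Theta$, without these steps. The idea is to regard $N$ as a uniformizer $z$,
so that a point of $\Fl_N$ becomes a chain of $\CC[[z]]$-lattices of rank $m$.
Each component is then given by a tabloid $P$ and a \emph{center}
$\mu\in\ZZ^m$. The tabloid records the distances from the lattices of a generic
chain to a fixed lattice $E(\mu)$. For two components, the triangle inequality
through the two centers bounds the relative position, and two coordinate flags
attain the bound. The resulting permutation is a union of $m$ streams, and a
direct induction shows that $\Psi$ produces the same permutation.

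No result of \cite{BYY} is used, but several ingredients have earlier sources.
Proposition \ref{prop:paving} is the reduction to a Levi subgroup of
\cite[\S5]{KL88}, which is developed in much greater generality in \cite{BH}.
The vector bundle in Lemma \ref{lem:dim} comes from Goresky, Kottwitz and
MacPherson \cite{GKM}. The projective lines in Proposition \ref{prop:center} are
those of \cite[Lemma 5.6]{BYY}. Passing between nilpotent operators and lattices
is familiar from \cite{MV}. For the column superstandard tabloid, weights were
described in terms of streams by Xi \cite{Xi} and by Kim and Pylyavskyy
\cite[\S4]{KP}; this is the closest precedent for Proposition \ref{prop:psi}.

Section \ref{sec:comb} recalls the definition of $\Psi$, and Section
\ref{sec:psi} evaluates it for rectangular shapes. Section \ref{sec:geom} sets
up the lattice model. In Section \ref{sec:comp} we find the components and their
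relative positions. Section \ref{sec:main} translates the answer into the
notation of \cite{BYY} and proves the main theorem.

\section{Combinatorial background}\label{sec:comb}

Throughout, $n=lm$, $\lambda=(l^m)$ and $[a]=\{1,\dots,a\}$. For $c\in\ZZ^m$ we
write $|c|$ for the sum of the entries, $c^{\rev}$ for the reversed vector and
$c^\downarrow$ for the weakly decreasing rearrangement. We call $c$
\emph{decreasing} if $c=c^\downarrow$. The group $S_m$ acts by
$(\sigma c)_{\sigma(a)}=c_a$. The vector $\one_k$ consists of $k$ ones followed
by $m-k$ zeros, and $\one=\one_m$.

\subsection{Affine permutations and tabloids}
An \emph{extended affine permutation} is a bijection $w:\ZZ\to\ZZ$ with
$w(i+n)=w(i)+n$. Those with $\sum_{i\in[n]}(w(i)-i)=0$ form the group
$\widetilde{S_n}$. We write $\overline w$ for the induced permutation of
$\ZZ/n\ZZ$.

A \emph{tabloid} $P\in T(\lambda)$ is an ordered partition of $\ZZ/n\ZZ$ into $m$
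rows of size $l$. List the integers whose residues lie in row $a$ as
\[
\cdots<P_{a,-1}<P_{a,0}\le0<P_{a,1}<P_{a,2}<\cdots,
\]
so that $P_{a,k+l}=P_{a,k}+n$. Adding $j$ to every residue gives a tabloid $P+j$.
Define the tabloid $T^\lambda$ and the permutation $w_0^\lambda$ by
\[
T^\lambda_{a,k}=a+(k-1)m,\qquad w_0^\lambda(T^\lambda_{a,k})=T^\lambda_{m+1-a,k}.
\]

Following \cite{CLP}, the \emph{local charge} $\lch_a(P)$ is the least integer
$j$ such that $P_{a,k}<P_{a+1,k+j}$ for all $k$. The vector $s(P)\in\ZZ^m$ has
entries $s_a(P)=\sum_{b<a}\lch_b(P)$. Let $\Omega_\lambda$ be the set of triples
$(P,Q,\rho)$ with $P,Q\in T(\lambda)$, $\rho\in\ZZ^m$ and $|\rho|=0$. The
\emph{centralized weight} of such a triple is
\[
\tilde\rho=\rho-s(P)+s(Q).
\]

\subsection{The backward algorithm and cells}
We recall $\Psi$ from \cite[\S4]{CPY}; see also \cite[\S2.3]{KP}. A point
$(i,j)\in\ZZ^2$ lies in row $i$ and column $j$. It is \emph{northwest} of
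$(i',j')$ if $i<i'$ and $j<j'$. The \emph{balls} of a partially defined affine
permutation $w$ are the points $(i,w(i))$. A \emph{stream} of density $l$ is a
sequence $S=(S^{(k)})_{k\in\ZZ}$ of points, each northwest of the next, with
$S^{(k+l)}=S^{(k)}+(n,n)$.

Let $S$ be such a stream, sharing no row or column with $w$. Call a numbering $f$
of the balls of $w$ by integers \emph{admissible} if
\begin{enumerate}
\item $f(x+(n,n))=f(x)+l$;
\item $f(x)<f(y)$ whenever $x$ is northwest of $y$;
\item $S^{(f(x))}$ is northwest of $x$.
\end{enumerate}
The \emph{backward numbering} is the largest admissible numbering. In \cite{CPY}
it is defined by an algorithm, which starts from the largest $f$ satisfying (3).
While there are balls $x$ northwest of $y$ with $f(x)\ge f(y)$, it subtracts $1$
from the numbers of one such $x$ and of its $(n,n)$-translates. The two
descriptions agree: the output is admissible, and if an admissible $f'$ satisfies
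$f'\le f$ before a step, then $f'(x)<f'(y)\le f(y)\le f(x)$, so $f'\le f$ after
the step.

The \emph{backward step} produces a partial permutation $\bk_S(w)$. For each
$k$, take the rows and columns occupied by $S^{(k)}$ and by the balls with
backward number $k$. Match these rows, in increasing order, with these columns,
in decreasing order. The resulting points are the balls of $\bk_S(w)$. Finally,
\[
\Psi(P,Q,\rho)=\bk_{S_1}\bk_{S_2}\cdots\bk_{S_m}(\varnothing),
\qquad S_a^{(k)}=(Q_{a,k},P_{a,k+\rho_a}).
\]

The map $\Psi$ is defined in the same way for every shape. The affine matrix
ball construction is a map $\Phi:w\mapsto(P(w),Q(w),\rho(w))$ in the other
direction, and $\tilde\rho(w)$ denotes the centralized weight of $\Phi(w)$. We
need only the following facts about it.

\begin{Theorem}[\cite{Shi86,Lus85,Shi91,CPY}]\label{thm:cells}
We have $\Psi(\Phi(w))=w$ for $w\in\widetilde{S_n}$, and $w=\Psi(P,Q,\rho)$
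satisfies $P(w)=P$ and $Q(w)=Q$. The right cells are the fibers of
$w\mapsto P(w)$, the left cells are the fibers of $w\mapsto Q(w)$, and the
two-sided cells are the fibers of the common shape.
\end{Theorem}

Thus $\Psi(\Omega_\lambda)$ is the two-sided cell $C_\lambda$ of shape $\lambda$.
The triples with a given $P$ map onto a right cell, and those with a given $Q$
map onto a left cell.

\section{The two-sided cell of rectangular type}\label{sec:psi}

\begin{Definition}
A \emph{tight array} with $m$ rows is a family of distinct integers $A_{a,k}$
($a\in[m]$, $k\in\ZZ$), increasing in $k$, such that $A_{a,k+l}=A_{a,k}+n$ and,
for each $a<m$,
\[
A_{a,k}<A_{a+1,k}\ \text{ for all }k,\qquad
A_{a+1,k}<A_{a,k+1}\ \text{ for some }k.
\]
\end{Definition}

By the definition of local charge, every tabloid $P$ gives a tight array
\[
\widehat P_{a,k}=P_{a,k+s_a(P)}.
\]

\begin{Proposition}\label{prop:psi}
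Let $(P,Q,\rho)\in\Omega_\lambda$ and $c=\tilde\rho^{\,\downarrow}$. Then
$\Psi(P,Q,\rho)$ is the permutation
\[
\widehat Q_{a,k}\longmapsto\widehat P_{m+1-a,\,k+c_a}\qquad(a\in[m],\ k\in\ZZ).
\]
\end{Proposition}

\begin{proof}
The stream $S_a$ consists of the points
$(\widehat Q_{a,k},\widehat P_{a,k+\tilde\rho_a})$. So it suffices to prove the
following claim, in which $l$ and $n$ are fixed and we do not require $n=lm$.

\emph{Let $A,B$ be tight arrays with $m$ rows, let $\kappa\in\ZZ^m$, and let
$S_a^{(k)}=(B_{a,k},A_{a,k+\kappa_a})$. Then the balls of
$\bk_{S_1}\cdots\bk_{S_m}(\varnothing)$ are the points
$(B_{a,k},A_{m+1-a,k+c_a})$, where $c=\kappa^\downarrow$.}

We use induction on $m$, the case $m=1$ being clear. After shifting the second
index of $A$, we may assume $\kappa_1=0$. Let
$c'=(\kappa_2,\dots,\kappa_m)^\downarrow$, and put $p_a=\max(c'_a,0)$ and
$q_a=\max(-c'_a,0)$. Then $p_a$ weakly decreases with $a$ and $q_a$ weakly
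increases. By induction, the balls of $\bk_{S_2}\cdots\bk_{S_m}(\varnothing)$ are
\[
x_{a,k}=(B_{a+1,\,k+q_a},\ A_{m+1-a,\,k+p_a})\qquad(a\in[m-1],\ k\in\ZZ).
\]
We show that their backward numbering with respect to $S_1$ is $x_{a,k}\mapsto k$.

Fix $k$. As $a$ grows, the row of $x_{a,k}$ increases and its column decreases.
So none of these balls is northwest of another. Since $x_{a,k}$ is northwest of
$x_{a,k+1}$, condition (2) follows. Conditions (1) and (3) are clear, so the
numbering is admissible.

By (1) and (2), any admissible numbering has the form
$x_{a,k}\mapsto k+\epsilon_a$. We must show that $\epsilon_a\le0$. Suppose first
that $c'_a\ge0$, so that $q_1=\dots=q_a=0$. By tightness, choose $k$ with
$B_{a+1,k}<B_{a,k+1}$. If $a=1$, then $S_1^{(k+1)}$ is not northwest of
$x_{1,k}$, so $\epsilon_1\le0$. If $a>1$, then $x_{a,k}$ is northwest of
$x_{a-1,k+1}$, so $\epsilon_a\le\epsilon_{a-1}$. Hence $\epsilon_a\le0$ by
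induction on $a$. Suppose next that $c'_a\le0$, so that $p_a=\dots=p_{m-1}=0$.
Choose $k$ with $A_{m+1-a,k}<A_{m-a,k+1}$. If $a=m-1$, then $S_1^{(k+1)}$ is not
northwest of $x_{a,k}$, so $\epsilon_a\le0$. Otherwise $x_{a,k}$ is northwest of
$x_{a+1,k+1}$, so $\epsilon_a\le\epsilon_{a+1}$. Again $\epsilon_a\le0$.

The backward step therefore matches, in order, the rows and columns
\[
B_{1,k}<B_{2,k+q_1}<\dots<B_{m,k+q_{m-1}},\qquad
A_{m,k+p_1}>\dots>A_{2,k+p_{m-1}}>A_{1,k}.
\]
With $q_0=p_m=0$, the new balls are $(B_{a,k+q_{a-1}},A_{m+1-a,k+p_a})$. The
sequence $(p_a-q_{a-1})_{a\in[m]}$ is $c'$ with a zero inserted in its sorted
place, which is $c$.
\end{proof}

\section{Affine Springer fibers as chains of lattices}\label{sec:geom}

\subsection{Flags}
Let $\cK=\CC((t))$, $\cO=\CC[[t]]$ and $V=\cK^n$. Extend the standard basis to
vectors $e_j$, $j\in\ZZ$, by $e_{j+n}=t^{-1}e_j$. A \emph{flag} is an increasing
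chain $L=(L_i)_{i\in\ZZ}$ of $\cO$-lattices with $\dim L_i/L_{i-1}=1$ and
$L_{i+n}=t^{-1}L_i$. In the standard flag $E$, the lattice $E_i$ is generated by
the $e_j$ with $j\le i$. The \emph{degree} of $L$ is
$\dim L_0/(L_0\cap E_0)-\dim E_0/(L_0\cap E_0)$. The flags of degree zero form
the affine flag variety $\Fl$ of $SL_n$.

An extended affine permutation $w$ acts on $V$ by $e_j\mapsto e_{w(j)}$. Two
flags have \emph{relative position} $r(L,M)=w$ if $(L,M)=(gE,gwE)$ for some
$g\in GL_n(\cK)$. In that case
\begin{equation}\label{eq:rank}
\dim M_j/(L_i\cap M_j)=\#\{k\le j\mid w(k)>i\},
\end{equation}
and these numbers determine $w$. For irreducible varieties of flags $X$ and $X'$,
the relative position is constant on a dense open subset of $X\times X'$. Its
value there is denoted $r(X,X')$.

Fix distinct nonzero complex numbers $h_1,\dots,h_m$. As in \cite{BYY}, let $N$
be the $\cK$-linear map with
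\[
Ne_j=e_{j-m}\quad(m<j\le n),\qquad Ne_a=h_ae_{a-m}\quad(a\in[m]).
\]
Let $\cX$ be the space of flags of any degree with $NL_i\subset L_i$ for all $i$,
with its reduced structure. The \emph{affine Springer fiber} $\Fl_N$ is the open
and closed part of $\cX$ of degree zero.

\subsection{Distances between lattices}
Let $V_a$ be the $\cK$-span of the $e_j$ with $j\equiv a\pmod m$. On $V_a$ we
have $N^l=h_at$. So if $z$ acts as $N$, then $V=V_1\oplus\dots\oplus V_m$ becomes
a vector space over $\CC((z))$ with basis $v_a=e_{a-m}\in V_a$, and
\begin{equation}\label{eq:t}
t^{-1}=z^{-l}h,\qquad h=\operatorname{diag}(h_1,\dots,h_m)\in GL_m(\CC).
\end{equation}
Put $R=\CC[[z]]$. A flag lies in $\cX$ exactly when all its members are
$R$-lattices. For $\mu\in\ZZ^m$, let $z^{-\mu}$ act on $V_a$ as $z^{-\mu_a}$, and
put
\[
E(\mu)=z^{-\mu}E_0=\bigoplus_a R\,z^{-\mu_a}v_a.
\]
In particular $E_{km}=z^{-k}E_0$.

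Let $L$ and $M$ be $R$-lattices. By the theory of elementary divisors, there are
an $R$-basis $(b_a)$ of $L$ and a unique decreasing vector $\xi$ with
$M=\bigoplus_aRz^{-\xi_a}b_a$. We call $d(L,M)=\xi$ the \emph{distance} from $L$
to $M$. Clearly
\begin{equation}\label{eq:dist}
d(M,L)=-d(L,M)^{\rev},\qquad \dim M/(L\cap M)=\sum_a\max(d(L,M)_a,0).
\end{equation}
Define also $\gr(L)\in\ZZ^m$ by requiring that the projection of
$L\cap(V_a\oplus\dots\oplus V_m)$ to $V_a$ be $Rz^{-\gr(L)_a}v_a$. Write
$\xi\preceq\xi'$ if $\xi_1+\dots+\xi_p\le\xi'_1+\dots+\xi'_p$ for all $p\in[m]$.

\begin{Lemma}\label{lem:dist}
For $R$-lattices we have
\[
d(L,L'')\preceq d(L,L')+d(L',L''),\qquad \gr(L)\preceq d(E_0,L).
\]
The partial sums of $d(L,M)$ and of $\gr(L)$ are lower semicontinuous in
algebraic families.
\end{Lemma}

\begin{proof}
The $p$-th partial sum of $d(L,M)$ is the least $k$ with
$\bigwedge^p_RM\subset z^{-k}\bigwedge^p_RL$. A triangular basis of $L$ shows
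that the $p$-th partial sum of $\gr(L)$ is the least $k$ such that the
coefficient of $v_1\wedge\dots\wedge v_p$ in every element of $\bigwedge^p_RL$
lies in $z^{-k}R$. This gives both inequalities. For fixed $k$, both conditions
are closed.
\end{proof}

\subsection{Paths}
A \emph{path} is a map $\alpha:\ZZ\to\ZZ^m$ such that each step
$\alpha(i)-\alpha(i-1)$ is a standard basis vector and
$\alpha(i+n)=\alpha(i)+l\one$. It gives a \emph{coordinate flag}
$E(\alpha)=(E(\alpha(i)))_i\in\cX$ of degree $|\alpha(0)|$. The tabloid of
$\alpha$ has in row $a$ the times $i$ at which the coordinate $\alpha_a$
increases. A path is determined by its tabloid and by $\alpha(0)$, and both can
be chosen freely.

For $P\in T(\lambda)$, let $\pi_P$ be the path whose $a$-th coordinate reaches
the value $k$ at time $\widehat P_{a,k}$. Then $\pi_P(0)=-s(P)$, and tightness of
$\widehat P$ says that
\begin{equation}\label{eq:tight}
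\min_{i\in\ZZ}\bigl(\pi_P(i)_a-\pi_P(i)_{a+1}\bigr)=0\qquad(a\in[m-1]).
\end{equation}
Every path is uniquely of the form $\pi_P+\mu$ with $P\in T(\lambda)$ and
$\mu\in\ZZ^m$. We call $\mu$ its \emph{center}. By \eqref{eq:tight}, all values
of a path are decreasing if and only if its center is decreasing.

Following \cite{BYY}, for $c\in\ZZ^m$ we define an automorphism $F^c$ of $\Fl_N$
by $F^c(L)_i=z^{-c}L_{i-|c|}$. The group of \emph{translations} is
$\Lambda=\{F^c\mid |c|=0\}$. It acts through $GL_n(\cK)$, so its diagonal action
preserves relative positions.

\section{Components and their relative positions}\label{sec:comp}

If $L\in\cX$, then $i\mapsto\gr(L_i)$ is a path. Let $X_\alpha^\circ$ be the set
of $L\in\cX$ for which this path is $\alpha$, and let $X_\alpha$ be its closure.
These sets satisfy $z^{-\mu}X_\alpha=X_{\alpha+\mu}$. Put $D=l\binom m2$.

\begin{Proposition}\label{prop:paving}
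The $X_\alpha$ are the irreducible components of $\cX$. They are pairwise
distinct and have dimension $D$.
\end{Proposition}

\begin{proof}
Fix $\alpha$. Let $u_i$ be the vector $e_j$ that enters the flag $E(\alpha)$ at
time $i$, and define $a(i)$ by $u_i\in V_{a(i)}$. For $a<b$, write
\[
H_{ab}=\Hom_\cK(V_a,V_b)=H_{ab}^+\oplus H_{ab}^-.
\]
Here $H^+_{ab}$ is the $\cO$-lattice of maps that preserve $E(\alpha)$, and
$H^-_{ab}$ consists of the maps that send each $u_i\in V_a$ into the $\CC$-span
of the $u_j$ with $j>i$.

Let $L$ be a flag whose associated graded for the filtration
$(V_a\oplus\dots\oplus V_m)_a$ is $E(\alpha)$. By Gaussian elimination, $L_i$
contains exactly one vector of the form
\[
u_i+\sum_{j>i,\ a(j)>a(i)}x_{ji}u_j\qquad(x_{ji}\in\CC).
\]
By uniqueness these vectors are periodic, and they generate the lattices of $L$.
So such flags are exactly the flags $(1+x)E(\alpha)$ with
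$x=(x_{ab})\in\bigoplus_{a<b}H_{ab}^-$, and $x$ is determined by the flag.

The flag $(1+x)E(\alpha)$ lies in $\cX$ if and only if
$(1+x)^{-1}N(1+x)=N+(1+x)^{-1}[N,x]$ preserves $E(\alpha)$. Block by block, this
condition reads
\begin{equation}\label{eq:block}
[N,x_{ab}]\equiv\varphi_{ab}(x)\pmod{H^+_{ab}}\qquad(a<b),
\end{equation}
where $\varphi_{ab}$ is a polynomial in the blocks $x_{a'b'}$ with $b'-a'<b-a$.

The eigenvalues of $N$ on $V_a$ are the $l$-th roots of $h_at$. Hence $\ad N$ has
determinant $\pm t^l(h_a-h_b)^l$ on $H_{ab}$, of valuation $l$. It also preserves
$H_{ab}^+$. So the map it induces on $H_{ab}/H_{ab}^+\cong H^-_{ab}$ is
surjective, with kernel of dimension $l$. Choose linear right inverses of these
maps and solve \eqref{eq:block} in order of increasing $b-a$. Each block
contributes $l$ free parameters, so $X_\alpha^\circ$ is the image of an injective
morphism from $\mathbb A^D$.

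The sets $X_\alpha^\circ$ are thus irreducible and constructible of dimension
$D$, and they partition $\cX$. A Schubert variety meets only finitely many of
them, since $\gr(L_0)$ is bounded on it. The proposition follows.
\end{proof}

Let $\widetilde P\subset GL_n(\cK)$ be the parahoric subgroup that stabilizes all
the lattices $E_{km}$. Its orbits on flags are the same as those of
$\widetilde P\cap SL_n(\cK)$. By the Bruhat decomposition, they are classified by
the numbers $\dim L_i/(E_{km}\cap L_i)$. For $L\in\cX$, these numbers carry the
same information as the vectors $d(E_0,L_i)$, by \eqref{eq:dist}. So for a path
$\alpha$ with decreasing values,
\[
Y_\alpha^\circ:=\cX\cap\widetilde P\,E(\alpha)
=\{L\in\cX\mid d(E_0,L_i)=\alpha(i)\text{ for all }i\}.
\]

\begin{Lemma}\label{lem:dim}
The closure of each irreducible component of $Y_\alpha^\circ$ is an irreducible
component of $\cX$.
\end{Lemma}

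\begin{proof}
Let $\mathfrak p$ and $\mathfrak n$ be the Lie algebras of $\widetilde P$ and of
its pro-unipotent radical, and let $\mathfrak b_L\subset\mathfrak p$ be the
stabilizer of a flag $L$. The orbit $\widetilde PE(\alpha)$ is an irreducible
variety of dimension $\dim\mathfrak p/\mathfrak b_L$. It carries a homogeneous
vector bundle with fibers $\mathfrak n/(\mathfrak n\cap\mathfrak b_L)$. Since
$NE_{km}=E_{(k-1)m}$, we have $N\in\mathfrak n$. So $N$ gives a section of this
bundle, and its zero locus is $Y_\alpha^\circ$. Each component of
$Y_\alpha^\circ$ therefore has dimension at least
\[
\dim\mathfrak p/\mathfrak b_L-\dim\mathfrak n/(\mathfrak n\cap\mathfrak b_L)
=\dim\mathfrak p/(\mathfrak n+\mathfrak b_L)=D.
\]
The last equality holds because the image of $\mathfrak b_L$ in
$\mathfrak p/\mathfrak n\cong\mathfrak{gl}_m^{\oplus l}$ is a Borel subalgebra.
Now apply Proposition \ref{prop:paving}.
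\end{proof}

The next proposition explains the word center.

\begin{Proposition}\label{prop:center}
Let $X=X_{\pi_P+\mu}$.
\begin{enumerate}
\item For $L$ in a dense subset of $X$, we have $d(E(\mu),L_i)=\pi_P(i)$ for all
$i$.
\item $X$ contains the coordinate flag $E(\mu+\sigma\pi_P)$ for every
$\sigma\in S_m$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Applying $z^\mu$, we may assume $\mu=0$. Put $\alpha=\pi_P$ and
$Y=Y_\alpha^\circ$. On $Y$ we have $\gr(L_i)\preceq\alpha(i)$ by Lemma
\ref{lem:dist}. By semicontinuity and periodicity, the locus
$Y\cap X_\alpha^\circ$ where equality holds for all $i$ is open in $Y$. It
contains $E(\alpha)$. So the closure of any component of $Y$ through $E(\alpha)$
lies in $X_\alpha$, and equals $X_\alpha$ by Lemma \ref{lem:dim}. Hence
$E(\alpha)$ lies on exactly one component $Z_1$ of $Y$, and
$\overline{Z_1}=X_\alpha$. This proves (1).

The definition of $Y$ does not depend on the order of the summands $V_a$.
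Repeating the argument with the summands reordered, we see that each
$E(\sigma\alpha)$ lies on exactly one component $Z_\sigma$ of $Y$. For (2), it
suffices to show that $Z_\sigma=Z_{\sigma s_a}$ for each simple transposition
$s_a=(a,a+1)$.

By \eqref{eq:tight}, there is $i_0$ with $\alpha(i_0)_a=\alpha(i_0)_{a+1}$. Let
$GL_2(\CC)\subset GL_m(\CC)$ act $\CC((z))$-linearly through the basis vectors
$v_{\sigma(a)}$ and $v_{\sigma(a+1)}$. It fixes $E_0$, $E(\sigma\alpha(i_0))$ and
$E(\sigma\alpha(i_0+n))$. So for $g\in GL_2(\CC)$, the chain
\[
L^g_i=gE(\sigma\alpha(i))\qquad(i_0\le i\le i_0+n)
\]
extends by $L^g_{i+n}=t^{-1}L^g_i$ to a flag $L^g\in\cX$. We have
$d(E_0,L^g_i)=\alpha(i)$ in the displayed range, and then for all $i$ by
\eqref{eq:t}, because $h$ fixes $E_0$. The flags $L^g$ thus form an irreducible
subset of $Y$. The identity gives $E(\sigma\alpha)$, and the transposition matrix
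gives $E(\sigma s_a\alpha)$. Hence $Z_\sigma=Z_{\sigma s_a}$.
\end{proof}

\begin{Theorem}\label{thm:relpos}
Let $X=X_{\pi_P+\mu}$, $X'=X_{\pi_Q+\nu}$ and $c=(\nu-\mu)^\downarrow$. For each
$i,j\in\ZZ$, a generic pair $(L,M)\in X\times X'$ satisfies
\begin{equation}\label{eq:generic}
d(L_i,M_j)=-\pi_P(i)^{\rev}+c+\pi_Q(j).
\end{equation}
The relative position $r(X,X')$ is the permutation
$\widehat Q_{a,k}\mapsto\widehat P_{m+1-a,\,k+c_a}$.
\end{Theorem}

\begin{proof}
Apply the triangle inequality to the lattices $L_i$, $E(\mu)$, $E(\nu)$, $M_j$.
By Proposition \ref{prop:center}(1), it gives \eqref{eq:generic} with $\preceq$
in place of equality on a dense subset of $X\times X'$. By semicontinuity, this
inequality holds on all of $X\times X'$, and the locus of equality is open.

Choose $\sigma\in S_m$ with $\nu-\mu=\sigma c$. By Proposition
\ref{prop:center}(2), the coordinate flags
\[
L^0_i=E\bigl(\mu+\sigma(\pi_P(i)^{\rev})\bigr),\qquad
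M^0_j=E\bigl(\nu+\sigma\pi_Q(j)\bigr)
\]
lie in $X$ and $X'$ respectively. The distance $d(L_i^0,M_j^0)$ is the decreasing
rearrangement of $\sigma\bigl(-\pi_P(i)^{\rev}+c+\pi_Q(j)\bigr)$. All three
summands are decreasing, so $(L^0,M^0)$ satisfies \eqref{eq:generic}. This proves
the first assertion. By \eqref{eq:rank} and \eqref{eq:dist}, it also gives
$r(X,X')=r(L^0,M^0)$.

The relative position of two coordinate flags sends the time at which a basis
vector enters the second flag to the time at which it enters the first. The
vector $z^{-\nu_{\sigma(a)}-k}v_{\sigma(a)}$ enters $M^0$ when $\pi_Q(j)_a$
reaches $k$, that is, at time $\widehat Q_{a,k}$. It enters $L^0$ when
$\pi_P(i)_{m+1-a}$ reaches $k+c_a$, that is, at time $\widehat P_{m+1-a,k+c_a}$.
\end{proof}

\section{The main theorem}\label{sec:main}

Proposition \ref{prop:psi} and Theorem \ref{thm:relpos} describe the same
permutation, and this is the substance of the main theorem. To obtain its
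explicit form, we match our labels for the components with those of \cite{BYY}.

For $w\in\widetilde{S_n}$ put $A_{a,k}=w^{-1}(T^\lambda_{a,k})$. The
\emph{fundamental box} $\fF$ of \cite[Definition 3.2]{BYY} is the set of $w$ such
that
\begin{enumerate}
\item[(F1)] $A_{a,k}<A_{a,k+1}$ for all $a\in[m]$ and $k\in\ZZ$;
\item[(F2)] $A_{a,k}<A_{a+1,k}$ for all $a\in[m-1]$ and $k\in\ZZ$;
\item[(F3)] $\lch_a(P(w^{-1}w_0^\lambda))=\sum_{k=1}^l
\bigl(\lceil A_{a+1,k}/n\rceil-\lceil A_{a,k}/n\rceil\bigr)$ for all $a\in[m-1]$.
\end{enumerate}
For $w\in\fF$, let $Y_w$ be the closure of $\Fl_N\cap\widetilde PwE$, and let
$P_w=\overline{w^{-1}}(T^\lambda)$. For $j\ge0$, let $\eta_w(j)$ be the number of
integers in the interval $(-j,0]$ whose residues lie in the first row of $P_w$.
In the notation of \cite{BYY},
$\eta_w(j)=\lfloor j/n\rfloor l+\delta_1^{\overline j}(\overline{w^{-1}})$.

\begin{Lemma}\label{lem:dictionary}
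The $Y_w$ with $w\in\fF$ are exactly the components of $\Fl_N$ whose center is a
multiple of $\one$. For $w\in\fF$ and $c\in\ZZ_{\ge0}^m$, the component
$F^c(Y_w)$ has tabloid $P_w+|c|$ and center
\[
c+\tilde\rho(w_0^\lambda w)-\eta_w(|c|)\one.
\]
\end{Lemma}

\begin{proof}
Condition (F1) says that $wE=E(\alpha)$ for a path $\alpha=\pi_P+\mu$ with
$|\alpha(0)|=0$. Its $a$-th coordinate reaches $k$ at time
\[
A_{a,k}=\widehat P_{a,k-\mu_a}=P_{a,k-\alpha_a(0)},
\]
and $P=\overline{w^{-1}}(T^\lambda)$. Condition (F2) then says that $\mu$ is
decreasing. In that case, since $s(T^\lambda)=0$, Proposition \ref{prop:psi}
gives
\[
w^{-1}w_0^\lambda=\Psi(P,T^\lambda,-\alpha(0)),\qquad
w_0^\lambda w=\Psi(T^\lambda,P,\alpha(0)).
\]
So the left side of (F3) is $\lch_a(P)$, by Theorem \ref{thm:cells}. As
$\sum_{k=1}^l\lceil A_{a,k}/n\rceil=l-\alpha_a(0)$, the right side is
$\alpha_a(0)-\alpha_{a+1}(0)=\lch_a(P)+\mu_a-\mu_{a+1}$. Thus $w\in\fF$ if and
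only if $\mu$ is a multiple of $\one$.

Assume this, so that $\mu=\alpha_1(0)\one$. The triples $\Phi(w_0^\lambda w)$ and
$(T^\lambda,P,\alpha(0))$ have the same tabloids and the same image under $\Psi$.
By Proposition \ref{prop:psi}, their centralized weights agree up to order. Hence
$\tilde\rho(w_0^\lambda w)=\mu$.

Next we show that $Y_w=X_\alpha$. By Lemma \ref{lem:dim}, each component of
$Y_w=\overline{Y_\alpha^\circ}$ is some $X_{\pi_Q+\nu}$. A generic flag $L$ in
$X_{\pi_{T^\lambda}}$ has $L_0=E_0$, by Proposition \ref{prop:center}(1). So
\eqref{eq:generic} with $i=0$ shows that a generic $M\in X_{\pi_Q+\nu}$ has
$d(E_0,M_j)=\pi_Q(j)+\nu^\downarrow$. Therefore $\pi_Q+\nu^\downarrow=\pi_P+\mu$.
This forces $Q=P$ and $\nu^\downarrow=\mu$, and hence $\nu=\mu$.

Finally, $F^c(X_\alpha)$ is the component with path $i\mapsto\alpha(i-|c|)+c$.
The path $i\mapsto\alpha(i-|c|)$ has tabloid $P+|c|$. It has the same values as
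$\alpha$, so by \eqref{eq:tight} its center is a multiple of $\one$. That center
is $\alpha_1(-|c|)\one=\mu-\eta_w(|c|)\one$.
\end{proof}

By the lemma, each component of $\Fl_N$ is uniquely $F^c(Y_w)$ with $w\in\fF$ and
$\min_ac_a=0$: one obtains $c$ from the center by subtracting its least entry.
Since $F^{\one}$ permutes the $Y_w$, each $\Lambda$-orbit of components contains
some $F^{\one_k}(Y_w)$ with $0\le k<m$. So the formulas below cover all elements
of $\Irr(\Fl_N)/\Lambda$ and of the quotient
$\Irr(\Fl_N)\times_\Lambda\Irr(\Fl_N)$ by the diagonal action.

\begin{Theorem}[{\cite[Theorem 7.5]{BYY}}]\label{thm:main}
Let $\lambda=(l^m)$. There are maps $\theta$ and $\Theta$ that make the diagrams
\eqref{diagram} commute and are given as follows. For $w',w''\in\fF$, $0\le k<m$
and $c\in\ZZ^m_{\ge0}$ with $\min_ac_a=0$,
\[
\theta(F^c(Y_{w''}))=P_{w''}+|c|,\qquad
\Theta\bigl(F^{\one_k}(Y_{w'}),F^c(Y_{w''})\bigr)=(P_{w'}+k,\ P_{w''}+|c|,\ \rho),
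\]
where
\begin{align*}
\rho={}&s(P_{w'}+k)-s(P_{w''}+|c|)-\tilde\rho(w_0^\lambda w')+\tilde\rho(w_0^\lambda w'')\\
&-\bigl(\eta_{w''}(|c|)-\eta_{w'}(k)\bigr)\one+(c-\one_k)^{\rev}.
\end{align*}
Moreover:
\begin{enumerate}
\item the image of $r$ is the two-sided cell $C_\lambda$;
\item $\theta$ and $\Theta$ are bijections;
\item for each $C\in\Irr(\Fl_N)/\Lambda$, the set $r(pr_1^{-1}(C))$ is a right
cell in $C_\lambda$ and the set $r(pr_2^{-1}(C))$ is a left cell in $C_\lambda$.
\end{enumerate}
\end{Theorem}

\begin{proof}
By Proposition \ref{prop:paving}, the components of $\Fl_N$ are the
$X_{\pi_P+\mu}$ with $|\mu|=|s(P)|$. The group $\Lambda$ acts by adding to $\mu$
the vectors of sum zero. Hence
\[
\theta(X_{\pi_P+\mu})=P,\qquad
\Theta(X_{\pi_P+\mu},X_{\pi_Q+\nu})=\bigl(P,\ Q,\ (\nu-\mu)^{\rev}+s(P)-s(Q)\bigr)
\]
define bijections onto $T(\lambda)$ and $\Omega_\lambda$ that commute with the
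projections. This proves (2). The centralized weight of the last triple is a
rearrangement of $\nu-\mu$. So $\Psi\circ\Theta=r$, by Proposition
\ref{prop:psi} and Theorem \ref{thm:relpos}. Assertions (1) and (3) now follow
from Theorem \ref{thm:cells}. Substituting the tabloids and centers from Lemma
\ref{lem:dictionary} gives the stated formulas.
\end{proof}

In \cite{BYY}, the value of $\theta$ on $F^c(Y_w)$ is written
$\overline{\phi^{mq}(w^{-1})}(T^\lambda)+j$, where $|c|=mq+j$ with $0\le j<m$,
and $\phi$ is conjugation by $i\mapsto i+1$. This equals $P_w+|c|$ because
$T^\lambda+m=T^\lambda$.

\begin{Example}
Take $l=2$ and $m=3$. The two components in \cite[Example 7.4]{BYY} have tabloids
$P=(15\,|\,24\,|\,36)$ and $Q=(14\,|\,26\,|\,35)$, and centers $\mu=(1,1,0)$ and
$\nu=(-2,0,3)$. Here $s(P)=(0,1,1)$ and $s(Q)=(0,0,1)$, so the columns $k=1,2$ of
the tight arrays are
\[
\widehat P=\begin{pmatrix}1&5\\4&8\\6&9\end{pmatrix},\qquad
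\widehat Q=\begin{pmatrix}1&4\\2&6\\5&9\end{pmatrix}.
\]
Since $(\nu-\mu)^\downarrow=(3,-1,-3)$, the relative position sends the rows of
$\widehat Q$ to $(15,18)$, $(2,4)$ and $(-7,-5)$. Its values on $1,\dots,6$ are
$[15,2,-11,18,-7,4]$, as found there.
\end{Example}

\begin{Remark}
The reversal in the definition of $\Theta$ serves only to match \cite{BYY}, and
the proof works equally well without it. The weight then becomes
$\rho=\gr(M_0)-\gr(L_0)$, for generic flags $L$ and $M$ in the two components.
This gives the weight a geometric meaning, a question raised in
\cite[\S7]{BYY}.
\end{Remark}

\end{document}
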